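# Semisimplicial Types Suffice for the Self-Interpretation of Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-interpretation of homotopy type theory would yield a definition of semisimplicial types. We prove the converse. A *system* of semisimplicial types is the tower of their classifiers together with coherent matching functors. From a system we construct a morphism of internal models from the syntax of homotopy type theory with $n$ universes to the standard model on the next universe. The morphism is coherent in every fixed dimension and preserves $\Pi$-, $\Sigma$- and identity types, natural numbers, W-types, pushouts and universes. No strict equality, truncation hypothesis, resizing or classical axiom is assumed. For each $n$ and each prescribed degree of coherence, in particular for Chen's 2-coherent reflections, the hypothesis reduces to one closed type of plain homotopy type theory. It follows that homotopy type theory with semisimplicial types interprets every finite fragment of itself.

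## 1. Introduction

### 1.1. Self-interpretation

Type theory can describe two models of itself: the syntax, and the *standard model* carried by a universe. A *reflection*, or self-interpretation, is a morphism from the first to the second. With uniqueness of identity proofs it is defined by recursion [AK16]. In homotopy type theory (HoTT) the recursion fails, because the syntax is a set and the universe is not. Each equation of the syntax becomes a path, and these paths need coherences of unbounded dimension. Whether this can be overcome is Shulman's problem of making HoTT "eat itself" [Shu14].

Altenkirch, Kaposi and Xie interpret a syntax with $\Pi$-types and a base family in groupoid-level models [AKX25]. Kraus defines $\infty$-categories with families in two-level type theory and conjectures that the syntax is the initial one [Kra21]. Our starting point is Chen's work in homotopical type theory itself [Che25]. His *2-coherent wild categories with families* (cwfs) include both the syntax and the universe, so that one can ask for a 2-coherent reflection. That paper leaves the construction of a reflection open, and names its relation to semisimplicial types as a main motivation.

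### 1.2. Semisimplicial types

An $m$-truncated semisimplicial type consists of a type of points, a family of edges, a family of triangles, and so on below dimension $m$. The problem of defining their classifiers for a variable $m:\mathbb N$ dates from 2012; see [Alt26] for a recent account. Solutions exist in extensions of HoTT [ACKS23, KoS23].

Shulman observed that a reflection should solve this problem, since one can generate the classifiers in the syntax and then interpret them [Shu14]. Chen and Kraus pursue the construction in internal cwfs [CK21]. The reverse direction appears as a question in [Kra18]:

> *Do semisimplicial types suffice for HoTT to interpret itself?*

The difficulty is that semisimplicial types provide no strict equality, and their definition mentions no terms, binders or computation rules. There are theorems that strictify $\infty$-categories into models of type theory [Shu19, Cher22, NU22], culminating in recent proofs of the internal language conjecture [Mar26, Pet26]. They use a classical metatheory and start from an $\infty$-category presented by sets. Inside HoTT, a universe need not have such a presentation.

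### 1.3. Contributions

We answer the question affirmatively, for the specification of semisimplicial types that we call a *system* (Section 2). The main result is the following equivalence (Section 6).

> *A system on $\mathcal U_{n+1}$ yields a reflection in $\mathcal U_n$ of HoTT with $n$ universes. A reflection of HoTT with $n+1$ universes yields a system on $\mathcal U_n$. For each finite degree of coherence in the conclusion, the implication is a closed term of plain HoTT.*

The second implication is Shulman's idea. The first is new, and its proof has three steps.

1. By taking joins with a large simplex, we show that any type family can be recorded in the higher dimensions of a semisimplicial type. Iteration gives a countable set-level category of *names* for types (Section 3).
2. We enrich this category in Kan complexes. The result is locally cartesian closed, and evaluation of names preserves that structure (Section 4).
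3. We embed it in a constructive presheaf model and extract a strict model of HoTT, which receives a morphism from the syntax (Section 5).

Several ingredients come from elsewhere. Naming functions by their graphs follows Makkai [Mak95]. The free algebras of Section 4 combine those of Nikolaus [Nik11] with uniform fillers [GS17]. Strictification through a Yoneda embedding is used in the classical works above. We implement it with the cobar modality of [CRS21, CHS26].

### 1.4. Assumptions and conventions

**Logical setting.** HoTT has $\mathbf 1$, $\Sigma$ and $\Pi$ with $\eta$, intensional identity types, $\mathbf 0$, $\mathbb N$, W-types, pushouts with judgmental computation on points, and cumulative univalent universes $\mathcal U_0,\mathcal U_1,\dots$ [Uni13].

**Internal and external arguments.** The letters $n$ and $k$ denote external numerals. Sections 3–5 take place inside HoTT, except where marked *external*. Internally, "there is" always means that a witness is constructed. For example, Kan fibrations come with chosen fillers. Externally we use ordinary $\infty$-category theory.

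**Set-level mathematics.** We perform constructive set-level mathematics in the h-sets of HoTT, with iterative sets as set-level universes [GGMS24]. A *set-level category* has sets of objects and of morphisms.

We write $\Delta^j$ for the semisimplicial simplex and $\Delta[j]$ for the simplicial one. A simplicial set is *decidable* if it has decidable equality in each degree. It is then a cell complex, and the elementary homotopy theory of decidable Kan complexes is constructive [GSS22]. We use the gluing lemma and the homotopy invariance of fibers. We also use that a Kan fibration lifts against $\partial\Delta[j]\subset\Delta[j]$ if its fibers over vertices do. This last fact needs no decidability.

## 2. Systems and Reflections

Fix a model of HoTT and let $\mathcal E$ be its $\infty$-category of contexts. It is locally cartesian closed, and the type formers compute its finite limits and dependent products [Kap17].

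### 2.1. Coherent functors

For $e\in\mathcal E$, the $e$-points of a set-level category $\mathcal C$ form an ordinary category $\mathcal C(e)$. For a universe $\mathcal U$, let $\mathcal U(e)\subseteq\mathcal E_{/e}$ be the full subcategory of $\mathcal U$-small objects.

**Definition 2.1.1** (Coherent functors). A *coherent functor* $\mathcal C\to\mathcal U$ is a family of functors $\mathcal C(e)\to\mathcal U(e)$, natural in $e$. A coherent functor in a context $\Gamma$ is defined in the same way in $\mathcal E_{/\Gamma}$.

The nerve of $\mathcal U$ has chains of functions as its simplices. For a numeral $k\ge2$, let $\mathrm{Fun}_k(\mathcal C,\mathcal U)$ be the type of maps between the semisimplicial nerves up to degree $k$ that send identities to equivalences. It is built from function types by finite limits, so it is definable in plain HoTT. Its elements are wild functors for $k=2$, and carry an associativity coherence for $k=3$.

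**Lemma 2.1.2** (Finite approximation). The space of coherent functors $\mathcal C\to\mathcal U$ is $\lim_k\mathrm{Map}(1,\mathrm{Fun}_k(\mathcal C,\mathcal U))$.

*Proof.* By univalence, the nerve of $\mathcal U$ represents the complete Segal spaces of the $\mathcal U(e)$. By Yoneda, a coherent functor is therefore a simplicial map of nerves. A map of Segal spaces is the same as a semisimplicial map that preserves quasi-units [Har15, Hau21]. The image of an identity is idempotent, so it is a quasi-unit exactly when it is invertible. Finally, a semisimplicial map is a compatible sequence of truncated ones. ∎

Coherent functors are closed under restriction, finite limits, dependent products over parameters, and passage to subfunctors. When we use one in an internal argument, we use only its image in $\mathrm{Fun}_k$ for some fixed $k$.

### 2.2. Systems of semisimplicial types

Postulating a family that is correct at each numeral adds no strength to HoTT, since any finitely many of these postulates are realized by case distinction. A useful specification must say how to pass from $m$ to $m+1$. As in the construction in two-level type theory [ACKS23], this involves the type $M_X(K)$ of maps from a shape $K$ into $X$.

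Let $\mathcal A_m$ be the category of finite semisimplicial sets of dimension below $m$, coded by natural numbers. A functor on $\mathcal A_m^{\mathrm{op}}$ is *exact* if it sends $\varnothing$ to a terminal object and pushouts along monomorphisms to pullbacks.

**Definition 2.2.1** (Systems). A *system* on $\mathcal U_n$ consists of:

- a family $\mathrm{SST}:\mathbb N\to\mathcal U_{n+1}$ with $\mathrm{SST}_0$ contractible;
- in the context $(m:\mathbb N,\ X:\mathrm{SST}_m)$, an exact coherent functor $M_X:\mathcal A_m^{\mathrm{op}}\to\mathcal U_n$;
- a family of equivalences, written $(X,A)\mapsto X.A$,
$$\textstyle\sum_{X:\mathrm{SST}_m}\big(M_X(\partial\Delta^m)\to\mathcal U_n\big)\ \simeq\ \mathrm{SST}_{m+1};$$
- in the context $(m,X,A)$, an equivalence of coherent functors $M_{X.A}|_{\mathcal A_m}\simeq M_X$, and an equivalence $M_{X.A}(\Delta^m)\simeq\sum_xA(x)$ over $M_X(\partial\Delta^m)$.

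Replacing coherent functors by elements of $\mathrm{Fun}_k$, and their equivalences by identifications, gives a closed type $\mathrm{Sys}_k(n)$ of HoTT. By Lemma 2.1.2, a system is a compatible sequence of elements of these types.

**Remark 2.2.2** (Correctness and consistency). At a numeral $m$, exactness determines $M_X$ from its values on simplices. Hence $M_X(\partial\Delta^m)$ is the usual matching object and $\mathrm{SST}_m$ is the usual classifier. In a Grothendieck $\infty$-topos, $\mathbb N$ is the coproduct of its numerals, so the usual classifiers assemble into a system.

### 2.3. Reflections

Let $\mathrm{HoTT}_n$ be HoTT with only the universes $\mathcal U_0,\dots,\mathcal U_{n-1}$, presented à la Tarski with decodings and lifts that commute strictly with the type formers. Its *syntax* $\mathcal S_n$ is its initial set-level cwf. The theory is finitary, so $\mathcal S_n$ is definable in HoTT as a set quotient of raw terms [PV07].

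**Definition 2.3.1** (Reflections). A *reflection* of $\mathrm{HoTT}_n$ is a coherent functor $[\![-]\!]:\mathcal S_n\to\mathcal U_n$ that internally satisfies the following propositions.

- **(R1)** It preserves the empty context and sends substitution squares of context extensions to pullbacks. For a type $A$ over $\Gamma$, we write $[\![A]\!]:[\![\Gamma]\!]\to\mathcal U_n$ for the family of fibers of $[\![\Gamma.A]\!]\to[\![\Gamma]\!]$.
- **(R2)** The comparison maps for $\mathbf 1$, $\Sigma$, $\Pi$ and identity types, induced by projections, application and reflexivity, are equivalences.
- **(R3)** It sends $\mathbf 0$, $\mathbb N$, W-types and pushouts, with their constructors, to homotopy-initial algebras.
- **(R4)** For $i<n$, it sends the decoding family of the $i$-th universe to a family equivalent to the inclusion $\mathcal U_i\to\mathcal U_n$.

These conditions mention only boundedly many coherences. For all large $k$ they therefore define a subtype $\mathrm{Refl}_k(n)$ of $\mathrm{Fun}_k(\mathcal S_n,\mathcal U_n)$.

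**Remark 2.3.2** (Reflections are cwf morphisms). By (R1), a reflection maps types and substitution squares to small maps and pullback squares. By univalence, the latter form the right fibration represented by $\mathcal U_n$. We thus get maps of presheaves of types, and likewise of terms, compatible with context extension.

Taking $e$ to be the set of all instances gives terms $[\![A[\sigma]]\!]=[\![A]\!]\circ[\![\sigma]\!]$ and their coherences in each fixed dimension. Univalence turns (R2)–(R4) into equalities. The term formers are then preserved, because universal properties determine them. In particular, a reflection gives a 2-coherent wild cwf morphism from the syntax to the standard model, as envisaged in [Che25].

## 3. Naming Types by Coloured Complexes

Throughout Sections 3–5, fix $n$ and a system on $\mathcal U:\equiv\mathcal U_{n+1}$.

### 3.1. Realization

**Definition 3.1.1** (Names). A *complex* is a finite semisimplicial set in which each cell has a *colour* in $\mathbb N$. Maps preserve colours. The category $\mathcal C$ of *names* is the opposite of the category of complexes, and $|\Gamma|$ denotes the complex underlying a name $\Gamma$. A *display map* $B\twoheadrightarrow A$ is the opposite of a monomorphism.

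The category $\mathcal C$ is countable with decidable equality. It has a terminal object $1$ and pullbacks of display maps. Every map to $1$ is a display map.

**Definition 3.1.2** (Stages). A *stage of height $m$* is an element $X:\mathrm{SST}_m$ with functions $c_d:M_X(\Delta^d)\to\mathbb N$ for $d<m$. We require that in each fiber of $M_X(\Delta^d)\to M_X(\partial\Delta^d)$, the subtype where $c_d=0$ is contractible. An *extension* of a stage is obtained by finitely many steps $X\mapsto X.A$, keeping the existing colourings.

For a complex $K$ of dimension below $m$, put
$$F_X(K):\equiv\{x:M_X(K)\mid c_d(\sigma^*x)=\mathrm{colour}(\sigma)\text{ for every cell }\sigma:\Delta^d\to K\}.$$
This is a subfunctor, and hence coherent. It is exact because each cell of a pushout comes from one of its two sides. Attaching a cell of colour $0$ does not change its value. It is also unchanged by extending the stage, so we drop the subscript.

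**Lemma 3.1.3** (Realization). Consider a stage of height $m$, a name $\Gamma$ of dimension below $m$, and a map $f:S\to F\Gamma$ with $S:\mathcal U$. After extending the stage, there are a display map $A\twoheadrightarrow\Gamma$ and an equivalence $S\simeq FA$ over $F\Gamma$.

*Proof.* Let $K=|\Gamma|$ and let $L$ be the join $K\star\Delta^m$. Its cells outside $K$ are the $\sigma\star\tau$, where $\sigma$ is a cell of $K$ or is empty, and $\tau$ is a cell of $\Delta^m$. Call such a cell *principal* if $\tau$ is the top cell. Keep the colours of $K$, give the principal cells distinct positive colours, and give all other new cells colour $0$. Principal cells have dimension at least $m$.

Let $L_j$ consist of the cells of dimension below $j$. For $m\le j\le2m+1$ we construct a stage of height $j$ and a map $g_j:S\to F(L_j)$ over $F(K)$. The complex $L_m$ arises from $K$ by attaching cells of colour $0$, so $f$ lifts to a map $g_m$.

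Suppose $g_j$ is given. Restriction to the boundary of a principal $j$-cell $\rho$ gives $h_\rho:S\to M_X(\partial\Delta^j)$. Extend the stage by the family
$$x\ \mapsto\ \mathbf 1+\textstyle\sum_\rho\mathrm{fib}_{h_\rho}(x).$$
Give the first summand colour $0$, and give the summand $\rho$ the colour of $\rho$.

Regard $\rho$ as a coloured simplex. Since $h_\rho$ lands in $F(\partial\rho)$, we have $S\simeq F(\rho)$ over $F(\partial\rho)$. By exactness, these equivalences lift $g_j$ one cell at a time to a map $g_{j+1}$. At cells of colour $0$ the lift is unique.

We end with $g:S\to F(L)$ whose restriction to every principal cell is an equivalence. We claim that, for every map of complexes $K'\to K$, the composite
$$S\xrightarrow{\ g\ }F(L)\longrightarrow F(K'\star\Delta^m)$$
is an equivalence. We have shown this when $K'$ is empty or a simplex.

Proceed by induction on the dimension of $K'$ and then on its number of cells, writing $K'=K''\cup_{\partial\Delta^d}\Delta^d$. Joining with $\Delta^m$ preserves this pushout, so $F$ sends it to a pullback square under $S$. By induction, $S$ maps by equivalences to the three corners of the cospan. Hence it maps by an equivalence to the fourth.

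Now take $K'=K$ and $|A|=L$. ∎

### 3.2. Saturation

Suppose we have a list of display maps, called *basic covers*. A *cover* is a map presented as a finite composite of pullbacks of basic covers; this includes isomorphisms. A map $s:\Delta\to B$ *lifts locally* along $q:G\to B$ if $sv$ factors through $q$ for some cover $v:\Delta'\to\Delta$.

**Proposition 3.2.1** (Saturation). There are an exact coherent functor $F:\mathcal C\to\mathcal U$ and a sequence of basic covers, all inverted by $F$, with the following properties.

- **(S0)** Some display map $\mathsf{El}\twoheadrightarrow\mathsf U$ is sent by $F$ to $\sum_{X:\mathcal U_n}X\to\mathcal U_n$.
- **(S1)** Let $p:B\twoheadrightarrow A$ be a display map, let $u:A\to\Gamma$ and $v:\Delta\to\Gamma$ be covers, and let $s:\Delta\to B$ satisfy $ups=v$. There is $q:G\twoheadrightarrow B$ such that $pq$ is a cover and $s$ lifts locally along $q$.
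- **(S2)** Every pair $B\twoheadrightarrow A\twoheadrightarrow\Gamma$ has a chosen *product*. This consists of $P\twoheadrightarrow\Gamma$ and $\mathsf{Ev}\twoheadrightarrow P\times_\Gamma B$ such that $\mathsf{Ev}\to P\times_\Gamma A$ is a cover, and
$$FP\times_{F\Gamma}FA\simeq F\mathsf{Ev}\to FB$$
exhibits $FP$ as the dependent product.
- **(S3)** A *test* for such a product consists of $\sigma:\Delta\to\Gamma$, a cover $\Xi\to\Delta\times_\Gamma A$, and $b:\Xi\to B$ over $A$. Given a test, put
$$\Gamma'=\Delta\times_\Gamma P,\qquad A'=\Xi\times_\Gamma P,\qquad B'=A'\times_{P\times_\Gamma B}\mathsf{Ev},$$
and let $(P',\mathsf{Ev}')$ be the product of $B'\twoheadrightarrow A'\twoheadrightarrow\Gamma'$. Then $P'\to\Delta$ is a cover.

*Proof.* We recursively construct stages of increasing height, each with finite lists of basic covers and of products. We maintain two invariants: $F$ inverts the basic covers, and the listed products satisfy (S2). By exactness, $F$ then inverts all covers. Two applications of Lemma 3.1.3 establish (S0).

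An instance of the hypotheses of (S1), (S2) or (S3) is a finite piece of data. Enumerate all codes for such data, repeating each infinitely often. At each step, decide whether the current code is an untreated instance that involves only listed covers, listed products, and complexes of dimension below the current height. If so, treat it as follows. In either case, also extend the stage once by the constant family $\mathbf 1$, with colour $0$.

For (S1), realize $Fs:F\Delta\to FB$ by $q:G\twoheadrightarrow B$. Since $Fu$ and $Fv$ are equivalences, so is $F(pq)$, and we list $pq$ as a basic cover. The equivalence $F\Delta\simeq FG$ gives a section $F\Delta\to F(\Delta\times_BG)$. Realize it by $\Delta'\twoheadrightarrow\Delta\times_BG$, and list $\Delta'\to\Delta$. This gives the local lift.

For (S2), realize the dependent product by $P\twoheadrightarrow\Gamma$. Evaluation is a section $F(P\times_\Gamma A)\to F(P\times_\Gamma B)$. Realize it by $\mathsf{Ev}$, and list $\mathsf{Ev}\to P\times_\Gamma A$.

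For (S3), the invariants identify each fiber of $FP'\to F\Delta$ with a type of the form
$$\textstyle\sum_{f:\prod_aY(a)}\prod_a\big(f(a)=y(a)\big),$$
where $y$ is given by $Fb$. This type is contractible by function extensionality, so we may list $P'\to\Delta$.

Every instance is eventually treated. Let $F_m$ be the functor of the resulting stage of height $m$, and let $K_{<m}$ consist of the cells of $K$ of dimension below $m$. Define $F(K)$ to be the sequential limit of the $F_m(K_{<m})$. This is an equalizer of products over $\mathbb N$, so $F$ is a coherent functor. It agrees with $F_m$ on complexes of dimension below $m$, and therefore has the stated properties. ∎

## 4. A Simplicial Category of Names

### 4.1. Free algebras

A *structure* is a simplicial object $X$ in coloured semisimplicial sets, which need not be finite. For a name $B$, let $X^B$ be the simplicial set $[j]\mapsto\mathrm{Hom}(|B|,X_j)$.

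A *problem* of degree $j$ in $X$ consists of a basic cover $B\to A$, a finite subcomplex $\varphi\subseteq\Delta[j]$, and a commuting square from this inclusion to $X^B\to X^A$. It is *total* if $\varphi=\Delta[j]$. An *algebra* is a structure with a chosen diagonal filler for every problem, compatibly with pullback along simplicial operators.

**Definition 4.1.1** (Free algebras). For a name $\Gamma$, let $T\Gamma=\bigcup_rT^r$, where $T^0$ is constant at $|\Gamma|$. To form $T^{r+1}_j$, take each non-total problem of degree $j$ in $T^r$ that has not been treated earlier, and attach a copy of $|B|$ along its map $|A|\to T^r_j$.

A simplicial operator sends this copy to the copy attached for the pulled-back problem. If that problem is total, the operator sends the copy to its unique filler instead.

These operators are functorial because pullbacks of total problems are total. The attached copies make $T\Gamma$ an algebra. By recursion on $r$, every map $|\Gamma|\to X_0$ into an algebra extends uniquely to an algebra map $T\Gamma\to X$. Problems are finite data, so $T\Gamma$ has decidable equality.

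The following property is immediate from the construction and will be used repeatedly.

> **(∗)** Each $(T\Gamma)_j$ is the directed union of the subcomplexes $|\Gamma'|\supseteq|\Gamma|$ formed by finitely many attachments. For each of them, $\Gamma'\to\Gamma$ is a cover.

If $X$ is an algebra, so is the cotensor $X^{\Delta[j]}$. Indeed, a problem in it is a lifting problem for some $\varphi\times\Delta[j]\subseteq\Delta[i]\times\Delta[j]$, and the fillers of $X$ solve this naturally on each simplex.

**Definition 4.1.2** (The simplicial category of names). Let $\mathbf C$ have the names as objects, with
$$\mathbf C(\Gamma,\Delta):\equiv(T\Gamma)^\Delta.$$
A $j$-simplex is equivalently an algebra map $T\Delta\to(T\Gamma)^{\Delta[j]}$. Such maps compose using the diagonal of $\Delta[j]$.

The category $\mathcal C$ is contained in the category of vertices of $\mathbf C$. By construction, $\mathbf C(\Gamma,-)$ preserves $1$ and pullbacks of display maps, and sends covers to trivial fibrations. In particular, covers are homotopy equivalences in $\mathbf C$.

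**Lemma 4.1.3** (Rectification). Let $p:B\to A$ and $h:\Delta\to A$ be in $\mathcal C$, and let $x\in\mathbf C(\Delta,B)$ be a vertex with $px=h$. There are a cover $v:\Delta'\to\Delta$, a section $t$ of $v$ in $\mathbf C$, and $x':\Delta'\to B$ in $\mathcal C$, such that $x=x't$ and $px'=hv$. Moreover, an edge over $hv$ joins $xv$ to $x'$.

*Proof.* By (∗), the map $x:|B|\to(T\Delta)_0$ factors through some $|\Delta'|$. This gives $v$, $t$ and $x'$. The equation $px'=hv$ holds because $|\Delta'|\to(T\Delta)_0$ is injective. Since $\mathbf C(\Delta',v)$ is a trivial fibration, an edge over $v$ joins $tv$ to the identity. Compose this edge with $x'$. ∎

**Proposition 4.1.4** (Display maps are fibrations). For every $p:B\twoheadrightarrow A$, the map $\mathbf C(\Gamma,B)\to\mathbf C(\Gamma,A)$ is a Kan fibration. In particular, $\mathbf C$ is enriched in decidable Kan complexes.

*Proof.* We fill horns $\Lambda^i[j]\subset\Delta[j]$ by induction on $j$, for all $p$ at once. Let $b$ be a horn in $\mathbf C(\Gamma,B)$ over a simplex $a$ of $\mathbf C(\Gamma,A)$.

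By (∗), $a$ factors through a cover of $\Gamma$. After pulling back $p$, we may therefore assume that there is a cover $u:A\to\Gamma$ with $ua$ constant at the identity.

Apply Lemma 4.1.3 to $up$ and the $i$-th vertex $b_i$. We obtain $b_i=st$, where $ups$ is a cover. Take $q:G\twoheadrightarrow B$ from (S1). The map $s$ lifts locally along $q$, and $t$ lifts along any cover. Hence $b_i$ lifts to $\mathbf C(\Gamma,G)$.

The inclusion $\{i\}\subseteq\Lambda^i[j]$ is a composite of pushouts of horns of dimension below $j$. To see this, attach the pairs of faces $(I,\ I\cup\{i\})$, for nonempty $I\subsetneq[j]\setminus\{i\}$, in order of size. The induction hypothesis for $q$ therefore lifts all of $b$ to $\mathbf C(\Gamma,G)$.

Since $pq$ is a cover, the lifted horn has a filler over $a$. Its image under $q$ is the required filler. ∎

**Corollary 4.1.5** (Factorization). Every vertex $h\in\mathbf C(\Delta,\Gamma)$ is a homotopy equivalence followed by a display map.

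*Proof.* By Lemma 4.1.3 we may assume that $h$ is in $\mathcal C$. Apply (S1) to $\Delta\times\Gamma\twoheadrightarrow\Delta$ and its section $(\mathrm{id},h)$. The section lifts to a vertex $g\in\mathbf C(\Delta,G)$. This is a section of the cover $G\to\Delta$, and hence an equivalence. Its composite with $G\twoheadrightarrow\Gamma$ is $h$. ∎

### 4.2. Dependent products

For names over $\Gamma$, we write $\mathbf C_\Gamma(-,-)$ for the simplicial set of maps strictly over $\Gamma$. Given a product $(P,\mathsf{Ev})$, choose a section in $\mathbf C$ of the cover $\mathsf{Ev}\to P\times_\Gamma A$. It yields a vertex $\mathrm{ev}\in\mathbf C_A(P\times_\Gamma A,B)$.

**Proposition 4.2.1** (The universal property of products). For every $\sigma:\Delta\to\Gamma$ in $\mathcal C$, the map
$$\mathbf C_\Gamma(\Delta,P)\to\mathbf C_A(\Delta\times_\Gamma A,B),\qquad f\mapsto\mathrm{ev}\circ(f\times_\Gamma A),$$
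is a homotopy equivalence.

*Proof.* For $\pi:\Xi\to\Delta$ in $\mathcal C$, consider
$$\kappa_\pi:\ \mathbf C(\Delta,P)\times_{\mathbf C(\Xi,P)}\mathbf C(\Xi,\mathsf{Ev})\ \longrightarrow\ \mathbf C(\Delta,\Gamma)\times_{\mathbf C(\Xi,\Gamma)}\mathbf C(\Xi,B).$$
It is a composite of pullbacks of the maps induced by $\mathsf{Ev}\twoheadrightarrow P\times_\Gamma B$ and $P\twoheadrightarrow\Gamma$. So it is a Kan fibration between Kan complexes. Restricting along compatible covers of $\Delta$ and $\Xi$ changes its source and target, and hence its fibers, by homotopy equivalences.

A test determines a map $\pi$ and a vertex $(\sigma,b)$ of the target. Let $Z(\sigma,b)$ be the fiber over this vertex. Call a Kan complex *$j$-full* if it has fillers for $\partial\Delta[i]\subset\Delta[i]$ whenever $i<j$. We show by induction on $j$ that $Z(\sigma,b)$ is $j$-full, for all products and all tests. The case $j=0$ is vacuous.

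Assume the claim for $j$, and fix a test. Use the notation of (S3), and write $\kappa'$ for the fibrations belonging to $(P',\mathsf{Ev}')$. Then $Z(\sigma,b)$ is isomorphic to the following part of the target of $\kappa'_\pi$:
$$Z=\{(f,w)\mid f\in\mathbf C(\Delta,\Gamma')\text{ over }\mathrm{id}_\Delta,\ \ w\in\mathbf C(\Xi,B')\text{ over }(\mathrm{id}_\Xi,f\pi)\in\mathbf C(\Xi,A')\}.$$
Here we use $A'=\Xi\times_\Delta\Gamma'$.

Let $Y$ be the preimage of $Z$ under $\kappa'_\pi$. It consists of a section $f'$ of $P'\to\Delta$, together with a lift of $(f'\pi,\mathrm{id}_\Xi)$ along $\mathsf{Ev}'\to P'\times_{\Gamma'}A'=P'\times_\Delta\Xi$. Both of these maps are covers, so $Y\to1$ is a trivial fibration.

We next show that the fiber of $Y\to Z$ over a vertex $(f,w)$ is equivalent to the fiber at a test. Lemma 4.1.3 gives a cover $v:\Delta_1\to\Delta$ and an edge over $v$ from $fv$ to a map $f_1$ of $\mathcal C$. Put
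$$\Xi_1=\Delta_1\times_\Delta\Xi\ \cong\ \Delta_1\times_{\Gamma'}A'.$$
The edge induces an edge in $\mathbf C(\Xi_1,A')$. Lifting it along $B'\twoheadrightarrow A'$ moves the restriction of $w$ to a vertex $w_1$ over the projection $\Xi_1\to A'$. A second use of Lemma 4.1.3 moves $w_1$, after restriction along a cover of $\Xi_1$, to a map $w_2$ of $\mathcal C$ over $A'$. Now $(f_1,w_2)$ is a test for $(P',\mathsf{Ev}')$, and none of these steps changed the homotopy type of the fiber.

By induction, $Y\to Z$ therefore lifts against boundary inclusions of dimension below $j$. So for $i\le j$, any map $\partial\Delta[i]\to Z$ lifts to $Y$, where it has a filler. Hence $Z$ is $(j+1)$-full. This completes the induction, and every $Z(\sigma,b)$ is contractible.

Finally, take $\Xi=\Delta\times_\Gamma A$, and let $H$ be the preimage of $\{\sigma\}\times\mathbf C_A(\Xi,B)$ under $\kappa_\pi$. By Lemma 4.1.3, the fibers of $H\to\mathbf C_A(\Xi,B)$ over vertices are equivalent to fibers at tests. So this map is a trivial fibration. So is $H\to\mathbf C_\Gamma(\Delta,P)$, because $\mathsf{Ev}\to P\times_\Gamma A$ is a cover. The map in the statement is a section of the second of these followed by the first. ∎

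### 4.3. Evaluation

This subsection is *external*. For $e\in\mathcal E$, taking $e$-points in each standard simplicial degree gives a Kan-enriched category $\mathbf C(e)$, which we regard as an $\infty$-category. The preceding results are witnessed by functions, so they hold for $e$-points.

**Theorem 4.3.1** (Evaluation of names). The $\infty$-category $\mathbf C(e)$ is the localization of $\mathcal C(e)$ at the covers, and it is locally cartesian closed. The functor $F$ extends, naturally in $e$, to functors $\mathbf C(e)\to\mathcal U(e)$ that preserve finite limits and dependent products.

*Proof.* Fix $\Gamma$, and consider space-valued functors on $\mathcal C(e)$. Call such a functor *local* if it inverts covers. By (∗), the functor $\mathbf C(e)(\Gamma,-)_j$ is a filtered colimit of functors $\mathcal C(e)(\Gamma',-)$, taken under $\mathcal C(e)(\Gamma,-)$, where each $\Gamma'\to\Gamma$ is a cover. Thus
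$$\mathcal C(e)(\Gamma,-)\to\mathbf C(e)(\Gamma,-)_j$$
is a local equivalence. Taking the colimit over $[j]\in\Delta^{\mathrm{op}}$, so is $\mathcal C(e)(\Gamma,-)\to\mathbf C(e)(\Gamma,-)$.

The target of the last map is local. It is therefore the functor corepresented by $\Gamma$ in the localization. Hence the comparison from the localization to $\mathbf C(e)$ is fully faithful, and it is surjective on objects. Since $F$ inverts covers and localization is functorial, $F$ extends naturally in $e$.

By Corollary 4.1.5, every cospan and every composable pair in $\mathbf C(e)$ is equivalent to one made of display maps. Pullbacks of display maps are homotopy pullbacks by Proposition 4.1.4, and $F$ preserves them and $1$ by exactness. The chosen products are dependent products by Proposition 4.2.1, and $F$ preserves them by (S2). ∎

## 5. Strictification

### 5.1. Cubical presheaves

Let $\square$ be the category of finite products of the posets $[j]$, with monotone maps. We equip cubical sets, meaning presheaves on $\square$, with the interval $\mathbb I=[1]$ and with decidable sieves as cofibrations.

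Restriction along $\Delta\subset\square$ sends cubical fibrations to Kan fibrations, because horn inclusions are retracts of open prisms [SW21]. Restriction is left exact and has a fully faithful right adjoint $R$. We call the cubical sets in the image of $R$ *sheaves*. They are closed under limits and dependent products, and they form an exponential ideal.

**Lemma 5.1.1** (Uniform fillers; cf. [GS17]). The functor $R$ sends Kan fibrations between decidable simplicial sets to cubical fibrations.

*Proof.* A cubical fibration structure on $X\to Y$ consists of uniform trivial fibration structures on the two maps $X^{\mathbb I}\to X\times_YY^{\mathbb I}$. Since $R$ preserves the formation of these maps, it suffices to treat a trivial Kan fibration $X\to Y$ between decidable simplicial sets.

Its lifting problems against inclusions $\varphi\subseteq\Delta[j]$ form a decidable simplicial set $X^+$ over $Y$. The total problems form a decidable subobject isomorphic to $X$. Thus $X\subseteq X^+$ is a relative cell complex and has a retraction over $Y$. This retraction is a natural choice of fillers. It solves the transpose of any cubical lifting problem, one simplex at a time and uniformly. ∎

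Apply $R$ to the hom-objects of $\mathbf C$, and consider enriched presheaves on the resulting cubical category. A presheaf is *levelwise fibrant* if each of its values is a fibrant cubical set. The representables $y\Gamma$ are levelwise fibrant. We use the following constructive result.

**Theorem 5.1.2** (Coquand, Höfer and Sattler [CHS26, §§3–4]).

1. Presheaves on a cubical category, with fibrant families as types, form a set-level model $\mathcal M$ of HoTT, with cumulative univalent universes $\mathbb U_i$ induced by those of the metatheory.
2. If $X$ is levelwise fibrant, then the cofree presheaf $(EX)(\Gamma)=\prod_\Delta X(\Delta)^{\hom(\Delta,\Gamma)}$ is fibrant.
3. The cobar construction $\tau:X\to DX$ is an enriched pointed endofunctor and induces a left exact modality on $\mathcal M$. Levelwise equivalences between modal types are equivalences.

We recall the definition of $D$. An element of $(DX)(\Gamma)$ is a family
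$$x(i_0,\dots,i_j;f_0,\dots,f_j)\in X(\mathrm{dom}\,f_j),$$
indexed by composable morphisms with $\mathrm{cod}\,f_0=\Gamma$ and by points of $P_j=\{i\in\mathbb I^{j+1}\mid\bigvee_r i_r=1\}$. Where $i_r=0$, its value is obtained by deleting $i_r$ and composing $f_r$ with $f_{r+1}$. For $r=j$, the morphism $f_j$ acts on the value instead.

Put $L=DD$, with unit $\eta=\tau\tau$.

**Lemma 5.1.3** (Modal replacement). If $X$ is levelwise fibrant, then $LX$ is fibrant and modal, and $\eta_X$ is a levelwise equivalence. If $w:X\to X'$ is a levelwise equivalence between levelwise fibrant presheaves and $Y$ is modal, then $w^*:\mathrm{Hom}(X',Y)\to\mathrm{Hom}(X,Y)$ is a homotopy equivalence of cubical sets.

*Proof.* Let $\partial P_j\subset P_j$ be the cofibration where some coordinate is $0$. Then $DX$ is the limit of a tower of pullbacks of the fibrations $(E^{j+1}X)^{P_j}\to(E^{j+1}X)^{\partial P_j}$. So $DX$ is fibrant, and $LX$ is modal.

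Levelwise, $\tau$ has the retraction $r(x)=x(1;\mathrm{id})$. The elements
$$x(s,\ t\wedge i_0,\dots,t\wedge i_j;\ \mathrm{id},f_0,\dots,f_j),\qquad s\vee t=1,$$
join $x$, at $(s,t)=(0,1)$, to $\tau r(x)$, at $(1,0)$. Hence $\tau$ and $\eta$ are levelwise equivalences.

Next consider
$$\mathrm{Hom}(LX,Y)\xrightarrow{\eta^*}\mathrm{Hom}(X,Y)\xrightarrow{L}\mathrm{Hom}(LX,LY)\xrightarrow{\eta^*}\mathrm{Hom}(X,LY).$$
The last two maps compose to postcomposition with the equivalence $\eta_Y$. The first two compose to $h\mapsto Lh\circ L\eta_X$. This is an equivalence too: $L$ is an equivalence on maps between modal types, and $L\eta_X$ is a levelwise equivalence between modal types. By two-out-of-six, the first map is an equivalence. The same holds for $X'$. Since $Lw$ is an equivalence, so is $w^*$. ∎

**Proposition 5.1.4** (The embedding). The enriched functor $J=Ly$ is a homotopy equivalence on hom-objects. It sends $1$, pullbacks of display maps, and the chosen products to the corresponding type-theoretic constructions in $\mathcal M$, up to equivalence.

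*Proof.* By Lemma 5.1.3 and Yoneda,
$$\mathrm{Hom}(J\Delta,J\Gamma)\simeq(J\Gamma)(\Delta)\simeq R\mathbf C(\Delta,\Gamma).$$
By Proposition 4.1.4 and Lemma 5.1.1, $y$ sends pullbacks of display maps to levelwise homotopy pullbacks. The comparison maps for $J$ are thus levelwise equivalences between modal types, and so are equivalences. The same argument applies to $1$.

Let $P$ be the product of $B\twoheadrightarrow A\twoheadrightarrow\Gamma$. Let $Q\to J\Gamma$ be the dependent product formed in $\mathcal M$ from the homotopy fibers of $JB\to JA\to J\Gamma$, using path types. It is modal, and $J(\mathrm{ev})$ induces $c:JP\to Q$ over $J\Gamma$.

It suffices to show that $c$ is an equivalence at each level $\Delta$. For $\sigma:R\mathbf C(\Delta,\Gamma)$, let $c_\sigma$ be the induced map from the fiber of $(yP)(\Delta)$ over $\sigma$ to the fiber of $Q(\Delta)$ over $\eta\sigma$. We need a section of the family $\mathrm{isEquiv}(c_\sigma)$.

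First let $\sigma$ be in $\mathcal C$, and let $A_\sigma$ be the homotopy pullback of $y\Delta\to J\Gamma\leftarrow JA$. The target of $c_\sigma$ is the homotopy fiber of
$$\mathrm{Hom}(A_\sigma,JB)\to\mathrm{Hom}(A_\sigma,JA)$$
over the projection. The map $y(\Delta\times_\Gamma A)\to A_\sigma$ is a levelwise equivalence. So Lemma 5.1.3 identifies this homotopy fiber with $R\mathbf C_A(\Delta\times_\Gamma A,B)$, and identifies $c_\sigma$ with the equivalence of Proposition 4.2.1. The same conclusion holds at every vertex $\sigma$ by Lemma 4.1.3, because enriched presheaves send covers to homotopy equivalences.

It remains to pass from vertices to a section. The total space of $\mathrm{isEquiv}(c_\sigma)$ is built from the hom-objects $R\mathbf C(-,-)$ by limits, exponentials and dependent products, so it is a sheaf. It is therefore the image under $R$ of a Kan fibration over $\mathbf C(\Delta,\Gamma)$. The fibers over vertices are contractible, being restrictions of inhabited propositions. Hence this Kan fibration is trivial. It has a section because its base is decidable, and we apply $R$ to that section. ∎

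**Corollary 5.1.5** (Evaluation of named types). Let $\mathcal N$ be the simplicial category of closed types of $\mathcal M$ equipped with an equivalence to some $J\Gamma$, with hom-objects obtained by restriction. It is closed under finite homotopy limits and dependent products. Externally, there are functors $\Phi:\mathcal N(e)\to\mathcal U(e)$, natural in $e$, which preserve these operations and satisfy $\Phi J\simeq F$.

*Proof.* Closure follows from Proposition 5.1.4 and Corollary 4.1.5. The functor $J:\mathbf C(e)\to\mathcal N(e)$ is fully faithful and essentially surjective. Now apply Theorem 4.3.1. ∎

### 5.2. Strict universes

Given a family $\mathrm{El}$ over a type $U$, call a type $X$ *small* if it comes with a code $a:U$ and an equivalence $\mathrm{El}(a)\simeq X$.

**Definition 5.2.1** (Weak hierarchies). Let $\Theta(U,\mathrm{El})$ be the type of the following data.

1. A proof that the family is univalent, so that smallness is a proposition.
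2. Proofs that $\mathbf 1$ is small, and that the $\Sigma$-, $\Pi$- and identity types formed from coded families are small.
3. Coded algebras for $\mathbf 0$, $\mathbb N$, W-types and pushouts, for all coded parameters, which are homotopy-initial among coded algebras.
4. Predicates $S_0\subseteq\dots\subseteq S_{n-1}$ on $U$, valued in coded propositions and closed under the operations of (2) and (3). Each $\sum_{a:U}S_i(a)$ is small, with a code that satisfies $S_l$ for $i<l<n$.

Every quantifier here ranges over a type built from $U$ and $\mathrm{El}$. Types of equivalences, of algebra maps and of cocones are formed by finite limits and dependent sums and products, as is contractibility. Hence a functor that preserves these operations preserves $\Theta$ and the generic algebras over it.

The next lemma also recovers the judgmental computation rules. Its treatment of inductive types resembles the use of patching constructors in [CRS21].

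**Lemma 5.2.2** (Strictification). Let $(U,\mathrm{El})$ be a family in the lowest universe of $\mathcal M$. In the context $\Theta(U,\mathrm{El})$ there is a strictly cumulative hierarchy of univalent Tarski universes $V_0,\dots,V_n$, closed under all the type formers of HoTT with their judgmental rules.

As families, $V_n$ is equivalent to $U$, and $V_i$ is equivalent to $\sum_aS_i(a)$ for $i<n$. The inductive types eliminate into $V_n$ and are equivalent, as algebras, to those in (3).

*Proof.* Define
$$V_i:\equiv\textstyle\sum_{X:\mathbb U_i}\sum_{a:U}(\mathrm{El}(a)\simeq X)\times S_i(a)\times\dots\times S_{n-1}(a).$$
Decoding is the first projection, and the lift $V_i\to V_{i+1}$ forgets $S_i$. Contracting $X$ together with its equivalence gives the stated description of $V_i$. In particular, $V_i$ is univalent, and (4) gives it compatible codes in the higher $V_l$.

Define $\mathbf 1$, $\Sigma$, $\Pi$ and identity types componentwise. Use the type former of $\mathcal M$ for $X$, use (2) for the code and the equivalence, and use the closure of $S_l$ for the component $S_l$. Decoding and lifts then commute strictly with these operations, and the judgmental rules are those of $\mathcal M$.

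For W-types, take a small type $X$ and a small family $Y$ over it. By (3) there is a small algebra $(W_0,\sup_0)$ that is homotopy-initial among small algebras. It satisfies induction into small families with a propositional computation rule [AGS17].

In the extensional language of presheaves, define an inductive family $G$ over $W_0$ by the constructors
$$\begin{aligned}\mathrm{node}(x,u,r)&:G(\textstyle\sup_0(x,u))&&\text{for }r:\textstyle\prod_{y:Y(x)}G(u\,y),\\ \mathrm{ext}(\varphi,g)&:G(w)&&\text{for a cofibration }\varphi\text{ and }g:[\varphi]\to G(w),\end{aligned}$$
where $\mathrm{ext}(\varphi,g)$ reduces to $g$ when $\varphi$ holds. This is a W-type with locally decidable reductions. Such types exist constructively in presheaf categories, stably under substitution and in the universe of their parameters [Swa18, SU21].

The constructor $\mathrm{ext}$ makes $G$ a trivial fibration. Hence $W:\equiv\sum_wG(w)$ is fibrant, and its projection to $W_0$ is an equivalence. With $\sup$ defined from $\sup_0$ and $\mathrm{node}$, the projection is a strict algebra map. We give $W$ the code of $W_0$.

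Given a small motive $Z$ over $W$ and a method $d$, we therefore have $h:\prod_zZ(z)$ and paths
$$\beta:h(\sup(x,v))=d(x,v,h\circ v).$$
By recursion on $G$, define
$$\ell(z):\textstyle\sum_{p:Z(z)}(h(z)=p).$$
At $\mathrm{node}$, take $d(x,v,\mathrm{pr}_1\circ\ell\circ v)$, with the path obtained from $\beta$, the recursive paths and function extensionality. At $\mathrm{ext}$, extend the recursively given partial element, which is possible because the target is a contractible fibrant family. This respects the reduction. The eliminator $\mathrm{pr}_1\circ\ell$ then computes strictly on $\sup$.

For $\mathbb N$, replace $\mathrm{node}$ by constructors over zero and successor. For a pushout, replace it by constructors over the two point inclusions, and lift the path constructor along the trivial fibration. The propositional path computation rule transfers from $h$ along the homotopy $\mathrm{pr}_2\circ\ell$. The empty type has no computation rule. All these constructions are uniform in their parameters and independent of $i$. ∎

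## 6. Self-Interpretation

### 6.1. The equivalence

**Theorem 6.1.1** (Systems yield reflections). In any model of HoTT, a system on $\mathcal U_{n+1}$ yields a reflection of $\mathrm{HoTT}_n$.

*Proof.* Let $(U,\mathrm{El})$ be the family of homotopy fibers of $J\mathsf{El}\to J\mathsf U$, and let $\Theta=\Theta(U,\mathrm{El})$. By Corollary 5.1.5 and (S0), $\Theta$ belongs to $\mathcal N$, and $\Phi\Theta$ is the type of weak hierarchies on $\mathcal U_n$. The latter has a point $\theta$. It is given by the type formers of $\mathcal U_n$, with $S_i(X)$ saying that $X$ is equivalent to a type in $\mathcal U_i$.

Now form the standard model of $V_n$ inside $\mathcal M$, in the context $\Theta$. Its contexts are the terms $\Gamma:V_n$, its types are the terms of $\Gamma\to V_n$, its terms are sections, and its context extension is $\Sigma$. This is the universe cwf of [Che25], interpreted in $\mathcal M$.

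Terms of $\mathcal M$ form sets, so this cwf is set-level. By Lemma 5.2.2 it is a model of $\mathrm{HoTT}_n$. Internal initiality gives a strict morphism into it from $\mathcal S_n$, which we write as $\Gamma\mapsto\widehat\Gamma$.

Let $H\Gamma=\sum_{t:\Theta}\widehat\Gamma(t)$. The code of $\widehat\Gamma$ exhibits $H\Gamma$ as a homotopy pullback of $J\mathsf{El}\to J\mathsf U$ along a map $\Theta\to J\mathsf U$. So $H$ is a strict functor from $\mathcal S_n$ to the vertices of $\mathcal N$ over $\Theta$. Externally, define $[\![-]\!]$ to be the composite
$$\mathcal S_n(e)\xrightarrow{\ H\ }\mathcal N(e)_{/\Theta}\xrightarrow{\ \Phi\ }\mathcal U_{n+1}(e)_{/\Phi\Theta}\xrightarrow{\ \theta^*\ }\mathcal U_{n+1}(e).$$
It is natural in $e$. Its values are pullbacks of the universal family of $\mathcal U_n$, so it is a coherent functor into $\mathcal U_n$.

We check each condition of Definition 2.3.1 by taking $e$ to be the set of its instances. The functor $H$ preserves the structure in (R1) and (R2), because it comes from a morphism of models. So does $\theta^*\Phi$, because it preserves finite limits and dependent products.

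By Lemma 5.2.2, $H$ sends each inductive type or pushout to a pullback of the corresponding generic algebra over $\Theta$. By the choice of $\theta$, the functor $\theta^*\Phi$ sends that algebra to the actual inductive type or pushout. This gives (R3).

Finally, $H$ sends the $i$-th universe to $\sum_aS_i(a)$, with its decoding family. The functor $\theta^*\Phi$ sends this to the image of $\mathcal U_i$ in $\mathcal U_n$. This gives (R4). ∎

For the converse we follow Shulman's proposal, using the standard construction of Reedy limits in a strict model [Shu15, KrS17].

**Proposition 6.1.2** (Reflections yield systems). In any model of HoTT, a reflection of $\mathrm{HoTT}_{n+1}$ yields a system on $\mathcal U_n$.

*Proof.* By internal recursion we construct contexts $C_m$ of $\mathcal S_{n+1}$ and strict exact functors $N_m:\mathcal A_m^{\mathrm{op}}\to\mathcal S_{n+1}/C_m$. Up to isomorphism, they will send monomorphisms to composites of context extensions by types in the universe $\mathcal U_n$. Let $C_0$ be the empty context.

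Given $C_m$ and $N_m$, let $C_{m+1}$ extend $C_m$ by a variable $A$ of type $N_m(\partial\Delta^m)\to\mathcal U_n$. Let $N'$ be the pullback of $N_m$ to $C_{m+1}$. Define $N_{m+1}(K)$ by extending $N'(K_{<m})$ with one variable of type $A(\partial\rho)$ for each $m$-cell $\rho$ of $K$.

A map into $N_{m+1}(K)$ is then a map into $N'(K_{<m})$, together with a term of the appropriate instance of $A$ for each $m$-cell. This description gives functoriality, exactness and the condition on monomorphisms.

Put $\mathrm{SST}_m=[\![C_m]\!]$, and let $M_X(K)$ be the fiber of $[\![N_mK]\!]\to[\![C_m]\!]$ over $X$. This is a coherent functor in the context $(m,X)$. It is exact by (R1), and $\mathcal U_n$-small by (R4). The pullback squares defining $N'$ give the restriction equivalence. Conditions (R2) and (R4) give the two remaining equivalences of Definition 2.2.1. ∎

These results give implications between single closed types.

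**Theorem 6.1.3** (Semisimplicial types are equivalent to self-interpretation). A model of HoTT has systems on all its universes if and only if it has reflections of every $\mathrm{HoTT}_n$. Moreover, for every $n$ and every sufficiently large $k$, there are a numeral $k'$ and closed terms of plain HoTT of types
$$\mathrm{Sys}_{k'}(n+1)\to\mathrm{Refl}_k(n)\qquad\text{and}\qquad\mathrm{Refl}_{k'}(n+1)\to\mathrm{Sys}_k(n).$$
In particular, a single axiom $\mathrm{Sys}_{k'}(n+1)$ yields a 2-coherent reflection of $\mathrm{HoTT}_n$.

*Proof.* The first claim combines Theorem 6.1.1 and Proposition 6.1.2.

For the second, extend HoTT with constants $s_l:\mathrm{Sys}_l(n+1)$ for all numerals $l\ge2$, and with constants identifying the truncation of $s_{l+1}$ with $s_l$. By Lemma 2.1.2, the syntactic model of this extension has a system. By Theorem 6.1.1, it has a closed term of type $\mathrm{Refl}_k(n)$.

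The derivation of this term uses only constants up to some level $k'$. Replace them by the truncations of a variable of type $\mathrm{Sys}_{k'}(n+1)$ and by reflexivity proofs, and abstract over that variable. The other implication follows in the same way from Proposition 6.1.2. For the last claim, apply the same argument to the finitely many terms of Remark 2.3.2 that make up a 2-coherent morphism. ∎

### 6.2. Consequences

Let $I$ be an inverse category with degrees in $\mathbb N$, finite hom-sets, and finitely many objects of each degree. Define an *$I$-system* as in Definition 2.2.1, using finite set-valued diagrams on $I$ as shapes and adding one family for each object of degree $m$.

**Corollary 6.2.1** (All Reedy classifiers). A system on $\mathcal U_{n+2}$ yields $I$-systems on $\mathcal U_n$, uniformly in a variable $I$.

*Proof.* Theorem 6.1.1 gives a reflection of $\mathrm{HoTT}_{n+1}$. Repeat the proof of Proposition 6.1.2 in the context $I$, with boundaries of representables in place of $\partial\Delta^m$. ∎

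Let $\mathrm{HoTT}^{\mathrm{sst}}$ extend HoTT with the constants that assert a system on every universe. The derivations of this theory are exhausted by its *finite fragments*, each of which is some $\mathrm{HoTT}_n$ with a constant of type $A=\prod_{i\le n-2}\mathrm{Sys}_k(i)$.

**Corollary 6.2.2** (The extended theory interprets itself). $\mathrm{HoTT}^{\mathrm{sst}}$ has a reflection of each of its finite fragments.

*Proof.* Take a reflection of $\mathrm{HoTT}_n$. On the external syntax it inverts homotopy equivalences, by (R2). It therefore induces a functor on the $\infty$-category of contexts that preserves finite limits, dependent products, $\mathbb N$ and the universes.

Such a functor preserves the primitive recursive family of categories $\mathcal A_m$ and the nerves of the universes. The type $A$ is built from these by finite limits and dependent sums and products. Hence $[\![A]\!]\simeq A$, and $[\![A]\!]$ has a point $a$.

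The syntax of the fragment is the cwf of extensions of the context $A$ in $\mathcal S_n$. Interpret each such extension by its fiber over $a$. ∎

## 7. Discussion

The coherence needed to interpret substitution, binders and computation rules reduces to the coherence of matching objects of simplices. Given a system, any construction carried out in the set-level syntax can be transferred to the universe. This is the use of internal models proposed in [Che25], and Corollary 6.2.1 is an instance of it.

Three points remain outside our results. First, we prove an equivalence between two principles, and do not decide whether plain HoTT derives either. Second, the numeral $k'$ in Theorem 6.1.3 comes from compactness. It would be useful to know its least value, and in particular whether a 2-coherent system already yields a 2-coherent reflection.

Third, we have identified $[\![A]\!]$ with $A$ only for types given by explicit categorical constructions. Doing so for every closed type is a uniqueness problem for structure-preserving functors out of the external syntax. The internal language theorems of [Mar26, Pet26] concern closely related presentations of HoTT, and we expect their methods to apply.
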